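\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MAV}{{\sc MinAntVar}\xspace}
\newcommand{\Bab}{{\sc BinSchedule}\xspace}
\newcommand{\Parti}{{\sc Partition}\xspace}

\begin{document}
\title{Tight Approximation Algorithms for Shipping with Deadlines
and Geometric Capacitated Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
First, we determine the approximation threshold of shipping with deadlines,
where items with weights and time windows are to be grouped into the fewest
shipments of unit capacity. We give a deterministic polynomial-time
algorithm with ratio $3/2+\eps$ for every fixed $\eps>0$. The best published
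ratio was $2$, and every ratio below $3/2$ is NP-hard. The algorithm applies
to all instances of capacitated set cover whose sets can be suitably laid out
on a rooted tree.

Next, we show that the same instances admit ratio $1+\eps$ if the capacity
may be exceeded by a factor of $1+\eps$.

Finally, we carry both results over to covering by directional antennas of
variable range, and to covering by balls of arbitrary radii in any fixed
dimension, provided that the chosen antennas or balls may be widened by a
factor of $1+\eps$. In this model too the threshold is exactly $3/2$.
}
\end{abstract}

\section{Introduction}

This paper is about the price of unsplittable demands in geometric covering.

In capacitated set cover, every element has a demand, and a family of sets is
given. The elements must be divided into as few groups as possible, where a
group has to lie in one of the sets and have total demand at most one. A set
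may be used many times. With a single set this is bin packing, so ratios
below $3/2$ are NP-hard. Berman, Karpinski and Lingas \cite{BKL} showed that
ratio $r$ for the uncapacitated problem yields ratio $r+1.357$ for the
capacitated one. They obtained $2.357$ for two geometric problems from
\cite{B07}, one about shipping and one about antennas, and raised the
question of going below $2.3$ for antennas. Behind it lies the question
whether geometry adds anything to the hardness that these problems inherit
from bin packing.

The shipping problem is called \Bab. Each item has a weight and a time
window. A shipment leaves at a single moment, which must lie in the windows
of all its items, and carries weight at most one. The number of shipments is
to be minimized. Berman, Jeong, Kasiviswanathan and Urgaonkar \cite{B07} gave
ratio $3$, and ratio $3/2$ for windows of equal length. The same problem is
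known as clique partition of weighted interval graphs \cite{Chen}, and under
that name Myung \cite{Myung} gave ratio $2$ in 2008. Chiang, Hon, Huang and
Yang \cite{CHHY}, who call it timely bin packing, report in November 2026
that the best bounds are still $3/2$ and $2$.

Our main result closes this gap: \Bab can be approximated with ratio
$3/2+\eps$, with no additive term, for every fixed $\eps>0$. We prove this
for all set systems that have a \emph{tree layout} of bounded width, as
defined in Section~\ref{sec:pre}. They include the generalization of \Bab
in which the windows are vertical paths in a rooted tree.

Our second result says that the whole factor $3/2$ is due to the exactness of
the capacity. With capacity $1+\eps$, we can cover the same set systems using
at most $1+\eps$ times the optimum for capacity one.

The antenna problem is called \MAV. Customers with demands surround a base
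station. An antenna of unit capacity serves a sector, and narrower sectors
reach further. Our third result is that if each antenna may be $1+\eps$ times
wider than its reach permits, then $3/2+\eps$ times the original optimum can
be achieved, and $3/2$ cannot be beaten. We prove the same for covering by
given balls in $\mathbb R^D$. For balls this relaxation is an established
one. Har-Peled and Lee \cite{HL} used it to get a PTAS without capacities.
Bandyapadhyay, Bhowmick, Inamdar and Varadarajan \cite{BBIV} used it to get a
ratio polynomial in $1/\eps$ in a different capacitated model, with unit
demands and a single copy of each ball. We do not determine the threshold of
\MAV without widening.

Our algorithm cuts the tree into small blocks and rounds a configuration
linear program. Two things can go wrong. Inside a block, the bins may hide
instances of \Parti. We show that these can be confined to a matching of the
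bins, so that a little spare room at either end of each matched pair is
enough. Between blocks, a heavy element may be wanted at both ends of its
path. These conflicts form another matching. Repairing either kind of trouble
can cost half of the optimum, so separate repairs would give ratio $2$. But
the union of two matchings is bipartite, and this lets a single repair serve
for both.

We borrow the configuration program over blocks from work on throughput
maximization by Chuzhoy, Ostrovsky and Rabani \cite{COR}, Im, Li and Moseley
\cite{ILM}, and Armbruster, Grandoni, Tinguely and Wiese \cite{AGTW}; see
also \cite{TX,CK}. From that line of work we also take the distinction
between the two boundary blocks of a window and its interior, where jobs can
replace one another. We further use linear grouping \cite{FL}, the sparsity
of basic solutions \cite{LST}, and shifted grids \cite{HM,Chan}.

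\medskip
\noindent\textbf{Organization:} Section~\ref{sec:pre} defines tree layouts.
Section~\ref{sec:few} treats a fixed number of bins and produces the first
matching. Section~\ref{sec:main} proves the ratio $3/2+\eps$, and
Section~\ref{sec:ptas} adapts the proof to enlarged capacity.
Section~\ref{sec:geo} constructs layouts for antennas and balls.

\section{Preliminaries}\label{sec:pre}

An instance consists of elements $U=\{1,\ldots,n\}$, rational demands
$d_i\in[0,1]$, and a family $\cS$ of sets with union $U$. We write $d(X)$ for
$\sum_{i\in X}d_i$, and likewise for other functions. A \emph{bin} is a set
$S\in\cS$ together with elements of $S$ of total demand at most one. A
\emph{cover} puts every element in a bin. Let $m$ be the least number of bins
in a cover.

A \emph{tree layout of width $\kappa$} is a rooted tree $T$ with the
following data. Each element $i$ has a vertical path $\pi_i$, going from a
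node $a_i$ up to a node $b_i$, possibly $a_i$ itself. Each node $v$ has a
family $\cS_v$ of at most $\kappa$ sets, and $\cS=\bigcup_v\cS_v$. With
$U_v=\{i:v\in\pi_i\}$, we require:
\begin{enumerate}
\item[(T1)] the union of the sets in $\cS_v$ is $U_v$;
\item[(T2)] if $u$ is a child of $v$, then $U_u\cap U_v$ is empty or lies in
a single set of $\cS_v$;
\item[(T3)] if $u$ is a child of $v$ and $v'$ is the parent of $v$, then every
set of $\cS_v$ that meets $U_u$ contains $U_u\cap U_{v'}$.
\end{enumerate}
Equal sets at different nodes are regarded as distinct, so every bin is
located at a node.

Any family of vertical paths gives a layout of width one, with
$\cS_v=\{U_v\}$. For \Bab, a shipment can be postponed to the earliest
deadline among its items. So we let $T$ be the path of all deadlines in their
natural order, and $\pi_i$ the deadlines in the window of item $i$.

The Next Fit rule packs any subset $X$ of a set of $\cS$ into at most
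$1+2d(X)$ bins. Hence, by (T1),
\begin{equation}\label{eq:nf}
\text{any $X\subseteq U_v$ can be packed into at most $\kappa+2d(X)$ bins
at $v$.}
\end{equation}

We recall the lower bound \cite{B07,Chen}. If all elements lie in one set and
$d(U)=2$, then deciding whether $m=2$ or $m\ge3$ is \Parti. So a ratio below
$3/2$ is NP-hard for all the problems in this paper, even if the sets may be
widened arbitrarily.

We fix an integer $q\ge10$ and put $\delta=1/q$ and $\gamma=\delta/2$. In
running times, $q$ and $\kappa$ are constants. The constants hidden by
$O(\cdot)$ are absolute, and $x^+=\max(x,0)$. We often use the fact that a
vertex of $\{x\ge0:Ax=b\}$ has no more positive coordinates than $A$ has
rows.

\section{Packing a fixed number of bins}\label{sec:few}

Suppose that $k$ bins are given, bin $j$ with a set $S_j$ and its own
capacity in $[0,2]$. We want to assign a set $L$ of elements to them. Even
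for $k=2$ we cannot hope to respect the capacities, but we have much freedom
in choosing where to violate them.

\begin{lemma}\label{lem:few}
For fixed $k$ there is a polynomial-time test that accepts whenever $L$ can
be assigned within the capacities. If it accepts, it returns a matching $M$
on the bins with the following property. Given any set $X$ of bins that meets
every edge of $M$, one can find in polynomial time an assignment of $L$ that
exceeds the capacities only in $X$, and there by at most $\gamma$.
\end{lemma}

\begin{proof}
Let $R=\lceil4k/\gamma\rceil$. The \emph{type} of an element $i$ is
$\{j:i\in S_j\}$. For each type $\tau$ and each $j\in\tau$, guess the $R$
largest elements of type $\tau$ that a feasible assignment puts in bin $j$,
or all of them if there are fewer. Fix these elements in their bins. Allow
another element $i$ of type $\tau$ in bin $j\in\tau$ only if $R$ elements
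were fixed for $(\tau,j)$ and all of them have demand at least $d_i$. Accept
if, for some guess, the unfixed elements can be assigned fractionally to
allowed bins within the capacities. There are polynomially many guesses, and
a correct guess succeeds.

Take a vertex solution for a successful guess. It splits at most $k$
elements. Process these in order of non-increasing demand. For a split
element $e$, choose two bins that hold parts of it. If both are unmatched,
join them by an edge of $M$ with label $e$. In any case, one of the two bins
is now on an edge whose label has demand at least $d_e$. Put all of $e$
there. In the end only matched bins can be overloaded.

Consider an edge $\{j,j'\}$ with label $e$ of type $\tau$. Each of the two
bins holds $R$ fixed elements of type $\tau$ with demands at least $d_e$. So
$d_e\le2/R$, and each of the two bins is overloaded by at most
$kd_e\le\gamma/2$. If both are in $X$, we do nothing. If $j\notin X$, then
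$j'\in X$, and we move the $k$ smallest of these $R$ elements from $j$ to
$j'$. This is legal because $j'\in\tau$. Their total demand lies between
$kd_e$ and $2k/R\le\gamma/2$. So $j$ is no longer overloaded, and $j'$ is
overloaded by at most $\gamma$.
\end{proof}

\section{From a tree layout to a capacitated cover}\label{sec:main}

\subsection{Blocks, prices and pools}

Build a set $Z$ of nodes that meets all the paths, by repeatedly taking the
deepest upper end of a path not yet met. The paths used in these steps are
pairwise disjoint, so $|Z|\le m$. Give each node the weight
\[
\mu(v)=\kappa\,|Z\cap\{v\}|+d(\{i:a_i=v\})+d(\{i:b_i=v\}).
\]
Since $d(U)\le m$, the total weight is at most $3\kappa m$.

Let $\Lambda=\kappa^2q^5$. For $j=1,\ldots,2q+1$ we form a set $G_j$ of
nodes as follows. Starting from $T$, repeatedly take a lowest node whose
remaining subtree weighs more than $\Lambda^j$, put it in $G_j$, and delete
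that subtree. Then $|G_j|\le3\kappa m/\Lambda^j$. Let
$H_\ell=\bigcup_{j\ge\ell}G_j$. Every component of $T-H_\ell$ weighs at most
$\Lambda^\ell$.

The algorithm tries each $\ell\in\{1,3,\ldots,2q-1\}$ and keeps the best
cover. For a given $\ell$, write $K=\Lambda^\ell$, $H=H_\ell$,
$H'=H_{\ell+1}$ and $H''=H_{\ell+2}$. Then $H\supseteq H'\supseteq H''$ and
\begin{equation}\label{eq:hubs}
|H|\le\frac{6\kappa m}{K},\qquad |H'|\le\frac{6\kappa m}{\Lambda K},\qquad
|H''|\le\frac{6\kappa m}{\Lambda^2K}.
\end{equation}

The components of $T-H$ are the \emph{blocks}. An element is \emph{local} if
its path lies in a block, and \emph{global} otherwise. Let $L_B$ be the set
of local elements of a block $B$. By \eqref{eq:nf}, it fits into
$\kappa|Z\cap B|+2d(L_B)\le\mu(B)\le K$ bins located in $B$.

A global element $i$ is \emph{small} if $d_i\le\delta$, \emph{large} if
$d_i>\delta$, and \emph{heavy} if $d_i>2/5$. These three words are used only
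for global elements. The \emph{price} of $i$ is $p_i=1$ if $d_i>1/2$, and
$p_i=\min(2d_i,1/2)$ otherwise. Note that $p_i\le\min(2d_i,1)$.

We may \emph{reject} a set $X$ of global elements, which means packing it
separately into
\begin{equation}\label{eq:rej}
\text{at most }\ p(X)+2\kappa|H|\le p(X)+O(\delta m)\ \text{ bins.}
\end{equation}
Indeed, assign each element of $X$ to a set at a node of $H$ that contains
it. Within each of these at most $\kappa|H|$ sets, pack the demands above
$1/2$ singly, those in $(1/4,1/2]$ in pairs, and the rest by Next Fit.

Next we define \emph{pools}, which are sets of global elements that can stand
in for one another. Every set located at a node of $H'$ is a pool. Also, if
$h\in H'$ has a proper ancestor in $H'$, and $\hat h$ is the lowest one, then
$P(h)=U_h\cap U_{\hat h}$ is a pool. By \eqref{eq:hubs}, there are at most
$(\kappa+1)|H'|\le12\delta^5m/K$ pools. Property (T3) implies:
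\begin{equation}\label{eq:pool}
\text{if $v$ is strictly between $h$ and $\hat h$, and $S\in\cS_v$ meets
$U_h$, then $P(h)\subseteq S$.}
\end{equation}

\subsection{The linear program}

We describe the global contents of a bin with a set $S\in\cS_v$ by
\emph{entries} of two kinds.
\begin{itemize}
\item A \emph{placeholder} is a pair $(i,P)$, where $P$ is a pool and
$i\in P\subseteq S$. It stands for space that any member of $P$ may use.
\item A \emph{claim} on a global element $i\in S$ stands for $i$ itself. It
is permitted if $v$ lies in the same block as $a_i$. If $i$ is heavy, it is
also permitted if $v$ lies in the same block as $b_i$.
\end{itemize}
In both cases the entry has size $d_i$, and it is called small or large as
$i$ is. The two ends of a global path never lie in the same block. So a heavy
element can be claimed from at most two blocks, and any other element from at
most one.

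A \emph{switch} has two positions, on and off. An \emph{idle} switch has no
entries. Any other switch holds one claim on a heavy element when it is on,
and holds instead at most two large placeholders when it is off.

A \emph{pattern} consists of a set $S$ located in a block, together with:
\begin{itemize}
\item at most $q$ \emph{fixed} large entries, none of them a claim on a heavy
element;
\item a volume $\sigma\in\{0,\delta,2\delta,\ldots,1\}$ reserved for small
elements;
\item a first and a second switch;
\item a mark that says whether the pattern is \emph{doubling}.
\end{itemize}
For each of the four settings of the switches, the \emph{load} is $\sigma$
plus the total size of the entries present. The \emph{room} of the pattern
is the largest number $x$ such that
\begin{enumerate}
\item[(R1)] $x+\text{load}\le1$ in every setting;
\item[(R2)] $x+\text{load}\le1-\gamma$ when the first switch is off, unless
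the pattern is doubling.
\end{enumerate}
We admit only patterns with non-negative room. A doubling pattern will become
two bins when its first switch is off, so we give it cost $3/2$. Other
patterns cost $1$. Thus every pattern can take an overload of $\gamma$ when
its first switch is off.

A \emph{configuration of a block $B$} is a list of at most $qK$ patterns
located in $B$, such that no element is claimed twice, and the test of
Lemma~\ref{lem:few} accepts $L_B$ with the rooms as capacities. Its cost is
the total cost of its patterns.

A \emph{free bin} has a set $S$ located anywhere, at most $q$ fixed large
placeholders, and a reserved volume as above, with load at most one. It never
has claims, switches or local elements. We treat it as a configuration of
cost $1$ that has one pattern and belongs to no block.

The linear program has three kinds of non-negative variables. There is $y_C$
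for each configuration $C$, and $z_i$ for each global element $i$, which is
the extent to which $i$ is rejected. There is also $f_{C,j,e}$ for each
pattern $j$ of $C$ and each small entry $e$ permitted in it. The
\emph{weight} of an entry of $C$ is $y_C$ if it is fixed, $y_C/2$ if it is on
a switch, and $f_{C,j,e}$ if it is small. Let $c_i$ be the total weight of
claims on $i$, and $s_{iP}$ the total weight of placeholders $(i,P)$. We
minimize
\[
\sum_C \mathrm{cost}(C)\,y_C+\sum_i p_iz_i
\]
subject to
\begin{align}
\textstyle\sum_{C\text{ of }B}y_C&=1
 &&\text{for each block $B$,}\label{lp:block}\\
\textstyle\sum_e \mathrm{size}(e)f_{C,j,e}&\le\sigma_{C,j}\,y_C
 &&\text{for each pattern $j$ of each $C$,}\label{lp:vol}\\
\textstyle\sum_j f_{C,j,\text{claim on }i}&\le y_C
 &&\text{for each $C$ and each small $i$,}\label{lp:once}\\
\textstyle c_i+\sum_Ps_{iP}+z_i&=1
 &&\text{for each global $i$.}\label{lp:cover}
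\end{align}
A configuration is described by a constant number of choices from polynomial
ranges. So the program can be built and solved in polynomial time. Let $V$ be
its optimal value.

\subsection{The value of the program}

\begin{lemma}\label{lem:value}
For one of the values of $\ell$ that are tried, $V\le(3/2+O(\delta))m$.
\end{lemma}

\begin{proof}
We turn an optimal cover into a solution of the program. Whatever part of a
global element is not represented by entries is put into $z_i$, so that
\eqref{lp:cover} holds.

\medskip\noindent\emph{Step 1: three kinds of global elements.}
Let $v_i$ be the node of the bin of $i$. The \emph{lower arm} of $i$ is the
path from $a_i$ to $v_i$, and the \emph{upper arm} is the path from $v_i$ to
$b_i$. An arm meets $H_\ell$ and avoids $H_{\ell+2}$ for at most one odd
$\ell$. So for one of our $q$ values, the elements that have such an arm have
total demand at most $2\delta m$. Fix this value and reject those elements,
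which are all global. Each remaining global element is
\begin{itemize}
\item a \emph{bottom} element: its lower arm avoids $H$ and its upper arm
meets $H''$; or
\item a \emph{top} element: its upper arm avoids $H$ and its lower arm meets
$H''$; or
\item a \emph{through} element: both arms meet $H''$.
\end{itemize}
Bottom elements and heavy top elements may be claimed by their own bins.

For a top or through element $i$, let $h_i$ be the highest node of $H'$ on
its lower arm. We replace each through element by a placeholder $(i,P)$ in
its own bin. If $v_i\in H'$, we take for $P$ the set of that bin. Otherwise
we take $P(h_i)$, as \eqref{eq:pool} permits.

\medskip\noindent\emph{Step 2: crowded blocks.}
At most $\delta m/K$ blocks contain more than $qK$ bins. In each of them,
reject the bottom and top elements packed there. These have an end in the
block, so their total demand is at most $K$. Repack the local elements into
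at most $K$ new bins in the block. All this costs $O(\delta m)$.

The old bins of these blocks, and the bins at nodes of $H$, now hold only
placeholders. They become free bins. Every block has at most $qK$ other bins,
and we will turn them into the patterns of one configuration with $y_C=1$. We
replace each bottom element that is not heavy by a claim in its own bin.

\medskip\noindent\emph{Step 3: moving top elements down.}
For each top element $t$, choose a node $g_t\in H''$ on its lower arm.
Consider the top elements with a common $g_t=g$. Their nodes $h_t$ lie on the
path from $g$ to the root, and we order the elements by increasing height of
$h_t$. Two facts hold.
\begin{enumerate}
\item[(a)] The elements with a common $h_t=h$ have total demand at most
$\Lambda K$. Indeed, their upper ends lie in the component of $T-H'$ that
contains the parent of $h$.
\item[(b)] If $h_{t'}$ is strictly above $h_t$, then the placeholder
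$(t',P(h_t))$ is permitted in the bin of $t$. Indeed, $\pi_{t'}$ contains the
path from $g$ to $h_{t'}$, so $t'\in P(h_t)$, and \eqref{eq:pool} applies.
\end{enumerate}

Lay the small top elements with $g_t=g$ side by side in this order, as
half-open intervals of lengths $d_t$. (Those of demand zero are rejected at
no cost.) Translate them all back by $\Lambda K$. The fraction of $t'$ that
lands on the old interval of $t$ becomes a placeholder $(t',P(h_t))$ of that
weight in the bin of $t$. This is permitted by (a) and (b). We reject the
volume, at most $\Lambda K$, that falls off the end. Then, in every bin, we
scale down the weights of the small entries until their volume is a multiple
of $\delta$, and we reserve exactly that volume. No load has grown, and
\eqref{lp:vol} and \eqref{lp:once} hold. The price paid is
$O(\Lambda K|H''|+\delta m)=O(\delta m)$.

Step 4 will declare some large top elements \emph{shifted}. We divide these
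into \emph{families}. A family has a common $g_t$ and a common value of
$\lceil2q^2d_t\rceil$. The exception is that the elements shifted in
Case~1c form one separate family for each $g$. The \emph{successor} $t'$ of
$t$ is the element $q\Lambda K$ places later in its family. Large elements
have demands above $\delta$, so by (a) the node $h_{t'}$ is strictly above
$h_t$. The \emph{substitute} of $t$ is the placeholder $(t',P(h_t))$, or
nothing if $t$ has no successor. Unless we say otherwise, the substitute
replaces $t$ as a fixed entry.

The first $q\Lambda K$ elements of a family are nobody's successors.
Rejecting all such elements costs at most
$(2q^2+1)|H''|\,q\Lambda K=O(\delta m)$ by \eqref{eq:hubs}. Outside Case~1c,
a substitute exceeds its original by at most $\delta^2/2$. A bin has at most
$q-1$ large elements and will get at most $q$ substitutes. So these
differences add up to at most $\gamma$ in each bin.

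\medskip\noindent\emph{Step 4: the patterns.}
Consider a bin that is not free. It remains to treat its heavy bottom
elements and its large top elements. We call these \emph{awkward}. Let
$\Delta$ be the original demand of the global elements of the bin. We will
keep the load at most $\Delta$ in every setting. Unless the pattern is
doubling, we will also keep it at most $\Delta-\gamma$ when the first switch
is off. The room is then at least $1-\Delta$, which suffices for the local
elements of the bin. Switches that we do not mention are idle. Note that a
bin has at most two heavy elements.

\medskip\noindent\emph{Case 1: the heavy bottom elements have total demand
above $1/2$.}
Let $h$ be the lowest node of $H'$ above the bin. The paths of these elements
reach $h$ through the same child. By (T2), they lie in one set $S'\in\cS_h$,
and $S'$ is a pool. Open, with weight $1/2$, a free bin with the set $S'$ and
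a placeholder for each of them. Also put a claim on each of them on its own
switch. Each now has total weight one. Let $e$ be the largest of them.
\begin{enumerate}
\item[1a.] \emph{There is no large top element.} Put $e$ on the first switch.
The switches hold nothing when off. Turning the first one off saves more
than $2/5$.
\item[1b.] \emph{Some large top element $t$ is not heavy.} Put $e$ on the
first switch and shift all large top elements. Instead of making the
substitute of $t$ a fixed entry, put two copies of it in the off position of
the first switch. Together they have weight one. The second switch holds
nothing when off.

We have $d_t\le d_e-1/10$. Indeed, either $d_e>1/2$ and $d_t\le2/5$, or there
are two heavy bottom elements and $d_t<1/5$. With the first switch on, the
load is at most $\Delta-d_t+\gamma\le\Delta$. With it off, the load is at
most $\Delta-d_e+d_t+\gamma\le\Delta-\gamma$.
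\item[1c.] \emph{There are large top elements, and all are heavy.} Then the
only awkward elements are $e$ and one top element $t$, and $d_t<1/2<d_e$. The
first switch claims $t$ when on and holds nothing when off. We shift $t$. The
second switch claims $e$ when on, and holds the substitute of $t$ when off.

A member of this special family gets weight $1/2$ from its claim and weight
$1/2$ as a successor. The substitute has size below $1/2<d_e$, so the load
never exceeds $\Delta$. Turning the first switch off saves more than $2/5$.
\end{enumerate}

\noindent\emph{Case 2: the heavy bottom elements have total demand at most
$1/2$.} There is then at most one of them.
\begin{enumerate}
\item[2a.] \emph{Some awkward element has demand at most $1/2$.} Reject one
such element, choosing the heavy bottom element if there is one. This costs
at most $1/2$. Shift the remaining large top elements. The load is at most
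$\Delta-\delta+\gamma=\Delta-\gamma$.
\item[2b.] \emph{There are awkward elements, and all have demand above
$1/2$.} Then there is just one, a top element $t$. The first switch claims
$t$ when on and holds nothing when off, and $z_t=1/2$.
\item[2c.] \emph{There is no awkward element.} Make the pattern doubling.
\end{enumerate}

In each case we pay at most $1/2$ beyond the bin itself, for half of a free
bin, for a rejection, or for doubling. No element is claimed twice, and the
local elements fit in the rooms, so the test of Lemma~\ref{lem:few} accepts.
We thus have a feasible solution of value at most $3m/2+O(\delta m)$.
\end{proof}

\subsection{Approximation ratio $3/2+\eps$}

\begin{lemma}\label{lem:round}
From an optimal solution of the program one can compute in polynomial time a
cover with at most $(1+O(\delta))V+O(\delta m)$ bins.
\end{lemma}

\begin{proof}
We mark the values in the optimal solution with a star. Discard the
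configurations with $y^*_C=0$, and freeze the ratios $f_{C,j,e}/y_C$ of the
others. Then $c_i$ and $s_{iP}$ are linear functions of $y$. Moreover,
$c_i\le1$ for every $y\ge0$ that satisfies \eqref{lp:block}. This is because
a heavy element gets at most $1/2$ from each of two blocks, and any other
element gets at most $1$ from one block.

\medskip\noindent\emph{A potential.}
Put $\alpha_{iP}=s^*_{iP}/(1-c^*_i)$ and $\alpha_i=z^*_i/(1-c^*_i)$. If
$c_i^*=1$, put $\alpha_{iP}=0$ and $\alpha_i=1$. In both cases
$\alpha_i+\sum_P\alpha_{iP}=1$. As $y$ changes, we divide the unclaimed part
$1-c_i$ of each element between rejection and the pools in these fixed
proportions. The cost of doing so is
\[
F=\sum_C\mathrm{cost}(C)\,y_C+\sum_ip_i\alpha_i(1-c_i).
\]

To measure what the pools cannot hold, we define quantities called
\emph{excesses}. Each pool $P$ has the small excess
\[
\sum_{i\text{ small}}d_i\bigl(\alpha_{iP}(1-c_i)-s_{iP}\bigr).
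\]
Next, list the large elements with $s^*_{iP}>0$ by non-increasing demand, and
let $\nu_P$ be the sum of their values $s^*_{iP}$. Cut the list into groups
$\Gamma_1,\Gamma_2,\ldots$, closing a group as soon as its sum reaches
$\delta^2\nu_P$. There are at most $q^2$ groups. Each has sum below
$\delta^2\nu_P+1$, and each but the last has sum at least $\delta^2\nu_P$.
With $\Gamma_0=\varnothing$, the excess of $\Gamma_j$ is
\[
\sum_{i\in\Gamma_j}\alpha_{iP}(1-c_i)-\sum_{i\in\Gamma_{j-1}}s_{iP}.
\]
Let $E_1,\ldots,E_\omega$ be all the excesses. By the bound on the number of
pools, $\omega=O(\delta^3m/K)$. Our potential is
\[
\Phi=F+2\sum_{j=1}^\omega E_j^+.
\]

At $y^*$ we have $F=V$, and the small excesses vanish. The excess of a first
group is at most $\delta^2\nu_P+1$, and that of any other group is at most
$1$. There are at most $qm$ large elements, so $\sum_P\nu_P\le qm$. Hence we
start with $\Phi\le V+O(\delta m)$.

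\medskip\noindent\emph{Choosing the configurations.}
Minimize $F$ over all $y\ge0$ that satisfy \eqref{lp:block} and keep every
excess at its present value. Since $F\ge0$, there is an optimal vertex. At
this vertex, the number of blocks with several positive variables plus the
number of positive variables of free bins is at most $\omega$.

Round the variables of free bins up to integers. This adds at most $\omega$
to $F$ and increases no excess. In each undecided block choose any of its
remaining configurations. A configuration has cost $O(qK)$, at most $O(q^2K)$
large entries, and small entries of volume at most $qK$. A large entry
contributes $O(1)$ to $F$ and to all the excesses together, in absolute
value. A small entry contributes a constant times its volume. So $\Phi$ grows
by $O(\omega q^2K)=O(\delta m)$ in total. Now $y$ is integral, and the number
of patterns is at most $F\le V+O(\delta m)$.

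\medskip\noindent\emph{Setting the switches.}
Form a graph on the switches of the chosen configurations, with two kinds of
edges. A \emph{local edge} joins the first switches of two patterns that are
matched by Lemma~\ref{lem:few}. A \emph{claim edge} joins two switches that
claim the same heavy element. An element has at most two such claims, so each
kind of edges is a matching. Therefore the components are alternating paths
and even cycles.

Cut the long components by deleting local edges, $O(\delta(V+m))$ in all, so
that each component has $O(q)$ switches. Each component has two settings in
which every edge has one end on and the other off. These two settings are
complementary. Give them non-negative variables with sum one. Let the weight
of an entry on a switch be the variable of the setting in which it is
present. Let a doubling pattern cost $1$ plus the variable of the setting in
which its first switch is off.

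When all these variables are $1/2$, the cost $F$ and the excesses have their
present values. For all values of the variables, the claim edges ensure that
$c_i\le1$. Again minimize $F$ with the excesses held fixed, and take an
optimal vertex. At most $\omega$ components are undecided. Setting them
arbitrarily adds $O(\omega q)$ to $\Phi$. Now all switches are set, and still
$\Phi\le V+O(\delta m)$.

\medskip\noindent\emph{Packing the global elements.}
Put each large element with $c_i=1$ where it is claimed. Every other large
element has $c_i=0$. If it is in the group $\Gamma_j$ of $P$, it fits in any
placeholder $(i',P)$ with $i'\in\Gamma_{j-1}$, since $i\in P$ and
$d_i\le d_{i'}$. Spread the shares $\alpha_{iP}$ of the group over those
placeholders that are present, and reject what does not fit. The amount that
does not fit is the positive part of the excess of $\Gamma_j$. We get a
fractional bipartite matching between elements and placeholders. An integral
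matching of maximum price rejects no more price than it does.

A small element $i$ has its claimed fraction $c_i$ placed in reserved
volumes. Spread its fraction $\alpha_{iP}(1-c_i)$ over the volume taken by the
small placeholders of $P$. The volume that does not fit is the positive part
of the small excess of $P$, and its price is twice that. By \eqref{lp:vol},
this fractional assignment respects the reserved volumes. Among all such
assignments of small elements to patterns, take a vertex with the least
rejected price. It treats fractionally at most as many elements as there are
patterns. Reject these too, at a price of at most $2\delta$ each.

So the cost of the patterns plus the price of all rejected elements is at
most $\Phi+O(\delta(V+m))$. The global elements in a pattern have total
demand at most its load.

\medskip\noindent\emph{Packing the local elements.}
In each block, let $X$ consist of the patterns whose first switch is off,
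together with one end of each deleted local edge. Then $X$ meets every edge
of the matching from Lemma~\ref{lem:few}. That lemma assigns the local
elements, exceeding the rooms only in $X$ and by at most $\gamma$.

By (R1) and (R2), a pattern can now hold more than one unit only if it is
doubling with its first switch off, or if it is the chosen end of a deleted
edge. It then holds at most $1+\gamma\le3/2$, and we split it into two bins.
To do so, take out elements in non-increasing order until they total at least
$1/2$. For doubling patterns the second bin is already counted in $F$. The
deleted edges add $O(\delta(V+m))$ bins. Finally, pack the rejected elements
by \eqref{eq:rej}.
\end{proof}

Lemmas \ref{lem:value} and \ref{lem:round}, with $q$ a large enough multiple
of $\lceil1/\eps\rceil$, give our main result.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ and $\kappa$, capacitated set cover with a given
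tree layout of width $\kappa$ has a deterministic polynomial-time
approximation algorithm with ratio $3/2+\eps$.
\end{theorem}

With the layout and the lower bound from Section~\ref{sec:pre}, we get the
threshold for shipping.

\begin{cor}\label{cor:ship}
\Bab can be approximated in polynomial time with any fixed ratio above $3/2$
and, unless $\mathrm P=\mathrm{NP}$, with no ratio below $3/2$.
\end{cor}

\section{PTAS with enlarged capacity}\label{sec:ptas}

If a bin may hold $1+\delta$, then neither matching needs repair, and the
construction becomes simpler. We remove the switches and the doubling mark. A
claim on $i$ is permitted only in the block of $a_i$, and claims on heavy
elements may be fixed entries. Every pattern costs $1$, and its room is
$1+\gamma$ minus its load.

In the proof of Lemma~\ref{lem:value}, Steps 1--3 stay as they are. In Step~4
we claim all heavy bottom elements by fixed entries and shift all large top
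elements. The load is at most $\Delta+\gamma$, so the room is at least
$1-\Delta$, and nothing extra is paid. Thus $V\le(1+O(\delta))m$.

In the proof of Lemma~\ref{lem:round}, we still have $c_i\le1$, because only
one block can claim $i$. We skip the setting of switches and let $X$ consist
of all patterns. A pattern then holds at most $1+2\gamma=1+\delta$, and we do
not split it. This proves the following.

\begin{theorem}\label{thm:ptas}
For every fixed $\eps>0$ and $\kappa$, given a tree layout of width $\kappa$,
one can compute in deterministic polynomial time a cover by at most
$(1+\eps)m$ bins of capacity $1+\eps$, where $m$ is the optimum for capacity
one. In particular, this holds for \Bab.
\end{theorem}

Already for \Bab, neither factor $1+\eps$ can be replaced by $1$ unless
$\mathrm P=\mathrm{NP}$. For the capacity, this is Corollary~\ref{cor:ship}.
For the number of bins, consider makespan minimization on machines
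$1,\ldots,k$, where each job may run only on an interval of machines. Maack
and Jansen \cite{MJ} proved that this problem has no PTAS unless
$\mathrm P=\mathrm{NP}$. View the machines as moments of time, and add for
each machine $j$ an item of weight zero with window $\{j\}$. Then $k$
shipments of a given capacity are the same thing as a schedule with at most
that makespan. So $m$ bins of capacity $1+\eps$, combined with binary search,
would give a PTAS.

\section{Capacitated cover by antenna sets and balls}\label{sec:geo}

We obtain layouts from nested grids in $\mathbb R^D$. Take an integer $N\ge2$
and a pair $\xi\in\{1,\ldots,N\}$, $\zeta\in\{0,\ldots,N\}$. Level $0$ has one
cell, the whole space. For $k\ge1$, the cells of level $k$ are the half-open
cubes of the grid with side
\[
\lambda_k=N^{-\xi-(k-1)N}
\]
that has a vertex at $\frac{\zeta}{N+1}(1,\ldots,1)$. The \emph{subcells} of
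a cell are the cells of the next level inside it. Given $\eta>0$, the
\emph{level of a length} $W>0$ is the least $k\ge0$ with
$\lambda_{k+1}\le\eta W$.

\begin{lemma}\label{lem:grid}
For all $D$ and $\eta>0$ there is an $N$ such that the following holds for
every axis-parallel cube, of any side $W>0$. Averaged over the pairs
$(\xi,\zeta)$, the cube meets at most $1+\eta$ cells of the level of $W$.
\end{lemma}

The proof is a standard shifting argument, given in Appendix~A.

\subsection{Antennas of variable range}

We measure angles so that the full circle has length one. Customer $i$ is
given by a demand, a direction $\theta_i$, and the largest width
$w_i\in(0,1]$ of an antenna that reaches it. All three are rational. In \MAV,
an antenna can serve a set $Q$ if $d(Q)\le1$ and the directions of $Q$ lie in
an arc of length $\min_{i\in Q}w_i$. This covers any decreasing trade-off
between reach and width. For an \emph{$\eps$-widened} antenna, the arc may be
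$1+\eps$ times longer.

Take $D=1$ and $\eta=\eps/2$. Each $1/\lambda_k$ is an integer, so the grids
are defined on the circle. The tree $T$ consists of the cells that contain
customers, from level $0$ down to the level of $\min_iw_i$. It has polynomial
size. For each run $J$ of consecutive subcells of a node $v$, we put into
$\cS_v$ the set
\[
\{i:\ \theta_i\in J\ \text{ and }\ |J|\le(1+\eps)w_i\},
\]
where $|J|$ is the length of $J$. At the root, runs are taken cyclically.
Each such set fits in an $\eps$-widened antenna, and a node has at most
$N^{2N}$ sets.

Let $\pi_i$ consist of the nodes that contain $\theta_i$ and whose subcells
have length at most $(1+\eps)w_i$. This is a vertical path that starts at a
leaf. The runs made of one subcell show that (T1) and (T2) hold. For (T3),
suppose that the set of $J$ meets $U_u$. Then $J\supseteq u$. If also
$i\in U_u\cap U_{v'}$, then $\theta_i\in J$ and $|J|\le|v|\le(1+\eps)w_i$, so
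$i$ is in that set.

Now take an antenna of an optimal solution. It serves a set $Q$ within an arc
of length $W=\min_{i\in Q}w_i$. Lift the arc to the real line, and let $k$ be
the level of $W$. The cells of level $k+1$ that meet the arc have total
length at most $W+2\eta W=(1+\eps)W$. They form one run in each cell of level
$k$ that the arc meets. So $Q$ can be divided into that many bins of the
layout. By Lemma~\ref{lem:grid}, for some pair $(\xi,\zeta)$ the optimum of
the layout is at most $1+\eta$ times the optimum of \MAV. We try all pairs,
apply Theorems \ref{thm:main} and \ref{thm:ptas}, and rescale $\eps$.

\begin{theorem}\label{thm:ant}
Fix $\eps>0$, and let $m$ be the optimum of an instance of \MAV. In
deterministic polynomial time one can serve all customers by at most
$(3/2+\eps)m$ antennas that are $\eps$-widened. No ratio below $3/2$ is
possible with such antennas unless $\mathrm P=\mathrm{NP}$. If they also have
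capacity $1+\eps$, then $(1+\eps)m$ of them can be achieved.
\end{theorem}

No widening is needed if the antennas must be chosen from a given laminar
family of arcs. The arcs that can serve a customer then form a vertical path
in the inclusion tree, and this is a layout of width one.

\subsection{Balls of arbitrary radii}

Here the elements are points in $\mathbb R^D$, and $\cS$ is given by a list
of balls with positive radii. The \emph{$\eps$-widened} ball has the same
center and $1+\eps$ times the radius. Scale the input so that the points lie
in a unit cube, and take $\eta=\eps/(2D)$. The tree consists of the cells that
contain points, from level $0$ down to the level of the smallest diameter.

For a node $v$ and a ball, take the subcells of $v$ that lie inside the
widened ball, and put into $\cS_v$ the set of points in them. At most
$(N^N+2)^D$ subcells of $v$ contain points, so the number of distinct sets at
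$v$ is bounded by a constant. Let $\pi_i$ consist of the nodes whose sets
contain $i$. If a cell lies in a widened ball, then so do its subcells. Hence
$\pi_i$ is a vertical path. It is not empty, since the subcell of a leaf that
contains $i$ lies in the widening of any ball that contains $i$. Property
(T1) holds by definition. Properties (T2) and (T3) hold because a set at $v$
contains all or none of the points of any subcell of $v$.

Consider a ball of radius $r$, and let $k$ be the level of $2r$. Cells of
level $k+1$ have diameter at most $2r\eta\sqrt D\le\eps r$. So those that meet
the ball lie in the widened ball. A bin that uses this ball can therefore be
divided into bins of the layout, one for each cell of level $k$ that the ball
meets. We apply Lemma~\ref{lem:grid} to the bounding cubes of the balls of an
optimal cover, and conclude as for antennas.

\begin{theorem}\label{thm:balls}
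Fix $D$ and $\eps>0$, and let $m$ be the optimum of an instance of
capacitated set cover by balls in $\mathbb R^D$. In deterministic polynomial
time one can find a cover by at most $(3/2+\eps)m$ copies of $\eps$-widened
balls. No ratio below $3/2$ is possible with such balls unless
$\mathrm P=\mathrm{NP}$. With capacity $1+\eps$, one can achieve $(1+\eps)m$
copies.
\end{theorem}

\section{Concluding Remarks}

Time windows do not raise the approximation threshold of bin packing. We do
not know whether the ratio $3/2$ itself can be attained for \Bab. The
exponents of our running times grow very fast with $1/\eps$, and a practical
algorithm with a ratio close to $3/2$ would be of interest.

The threshold of \MAV without widening remains open. Widening lets us move
the sides of a sector to a grid of its own scale. Without it, one side of a
wide sector can separate customers at every smaller scale, and our
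construction loses property (T3).

\section*{APPENDIX A: proof of Lemma~\ref{lem:grid}}

Choose $(\xi,\zeta)$ uniformly at random, and let $k$ be the level of $W$.
It depends only on $\xi$. If $k=0$, the cube meets one cell. Otherwise
$\lambda_k>\eta W$, so the cube meets at most $(1/\eta+2)^D$ cells of
level $k$.

The interval $(\eta W,N\eta W]$ contains exactly one power of $N$, and this
power is a side of a grid for at most one value of $\xi$. Fix any other value
of $\xi$ for which $k\ge1$. Then $\lambda_k>N\eta W$.

The integer $1/\lambda_k$ is coprime to $N+1$. So, modulo $\lambda_k$, the
shifts $\zeta/(N+1)$ run through all multiples of $\lambda_k/(N+1)$, each
once. An interval of length $W$ contains at most
$(N+1)/(N\eta)+1\le2/\eta+1$ such multiples. Hence, in each coordinate, at
most $2/\eta+1$ values of $\zeta$ put a hyperplane of the grid through the
cube. The expected number of cells met is therefore at most
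\[
1+\Bigl(\frac1\eta+2\Bigr)^D\Bigl(\frac1N+\frac{D(2/\eta+1)}{N+1}\Bigr),
\]
which is at most $1+\eta$ when $N$ is large enough. \hfill$\square$

\end{document}
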